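# A Riemannian scaling–rotation geometry whose means preserve the eigenvalues of symmetric positive-definite matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** The standard Riemannian means of symmetric positive-definite (SPD) matrices destroy anisotropy. The scaling–rotation framework of Jung, Schwartzman and Groisser was designed to avoid this, but its distance is discontinuous and violates the triangle inequality. We show that a smooth geometry can preserve anisotropy to any prescribed accuracy. For every $\varepsilon>0$ we construct a complete real-analytic Riemannian metric with closed-form geodesics, in which each ordered eigenvalue of every weighted Fréchet mean is within a factor $e^{\pm\varepsilon}$ of the geometric mean of the corresponding eigenvalues of the data. The bound does not depend on the dimension, the sample size or the data. Means are unique and continuous when the logarithms of the data have operator-norm diameter at most $\varepsilon/160$. No interpolation rule of the same accuracy can be continuous beyond diameter $2\varepsilon$. Minimal scaling–rotation curves are recovered as $\varepsilon\to0$. We also approximate the original scaling–rotation distance within a factor of 25 in $O(p^3)$ operations, for all $p\times p$ matrices and all eigenvalue multiplicities.

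## 1. Introduction

SPD matrices are routinely averaged and interpolated in diffusion tensor imaging (DTI), morphometry and covariance modeling. In DTI the eigenvalues of a tensor describe the tissue, while its eigenvectors give the fiber direction. An average of tensors that differ only in direction should therefore keep their eigenvalues.

The usual geometries on the set $\mathrm{Sym}^+(p)$ of $p\times p$ SPD matrices fail this test. Euclidean averaging inflates the determinant (*swelling*). The affine-invariant [18] and log-Euclidean [2] metrics correct the determinant. However, like the Procrustes metric [8], they can turn two elongated tensors into a round one (*fattening*), and they can reduce the trace (*shrinking*). Feragen and Fuster [10] survey these effects.

Jung, Schwartzman and Groisser [15] addressed the problem by measuring rotation of eigenvectors and scaling of eigenvalues separately. Their minimal curves behave well in examples, and they proposed their distance $d_{\mathcal{SR}}$ as a basis for means, smoothing and regression. Three difficulties arise. First, $d_{\mathcal{SR}}$ is neither continuous nor a metric, and the statistical theory in [14] works largely with a proxy mean on the space of eigen-decompositions. A true metric generated by $d_{\mathcal{SR}}$ is announced in [12]. Second, the evidence in [15] against fattening and shrinking consists of examples. Third, formulas covering all multiplicities were given only for $p\le3$ [11], and fast approximation was left open in [15].

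This paper addresses all three. We remove one constraint from the definition of $d_{\mathcal{SR}}$ and obtain the distance of a smooth Riemannian metric $g_k$, where $k>0$ is the weight on rotation. Our main result is that every weighted Fréchet mean $\bar X$ of $X_1,\dots,X_n$ in this metric satisfies

$$\Big|\log\lambda_j(\bar X)-\sum_{i=1}^n w_i\log\lambda_j(X_i)\Big|\le \pi\sqrt k,\qquad j=1,\dots,p. \tag{1.1}$$

Here $\lambda_1\ge\dots\ge\lambda_p$ are the ordered eigenvalues, and nothing is assumed about the data. The proof rests on an exchange lemma for Householder reflections, which is a noncommutative version of the swap in the rearrangement inequality. We also prove that means are unique and stable at scale $\sqrt k$, again in all dimensions. A topological argument shows that this balance between accuracy and stability is optimal up to an absolute constant.

The construction of $g_k$ is Cheeger's deformation [5], applied to the log-Euclidean metric. The same device underlies metamorphosis in shape analysis [20]. The closest construction for SPD matrices is that of Ning [16], who weights the symmetric and antisymmetric generators of a congruence flow differently and obtains paths with rotating eigenspaces. Other schemes that separate rotation from scaling appear in [6, 21]. We know of no earlier smooth Riemannian metric on all of $\mathrm{Sym}^+(p)$ for which a bound like (1.1) has been proved.

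Section 2 constructs the metric, and Section 3 states the results on means. Section 4 treats computation. Section 5 gives consequences for DTI and compares the framework with others. Proofs are collected in the appendices.

## 2. Relaxed scaling–rotation curves in $\mathrm{Sym}^+(p)$

Throughout, $p\ge2$ and a prime denotes the transpose. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the Frobenius inner product and norm, and $\|\cdot\|_{\rm op}$ for the operator norm. A *reflection* is a matrix $I-2hh'$ with $h$ a unit vector. We set

$$A=\log X,\qquad B=\log Y,\qquad A_i=\log X_i,\qquad \kappa=k/2 .$$

If $R\in\mathrm O(p)$ has eigenvalues $e^{\mathrm i\theta_j}$ with $|\theta_j|\le\pi$, let $\ell(R)=\sum_{j=1}^p\theta_j^2$. For $R\in\mathrm{SO}(p)$, this is the least value of $\|\Omega\|^2$ over antisymmetric $\Omega$ with $e^\Omega=R$.

### 2.1. Removing the commutation constraint

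In [15], $d_{\mathcal{SR}}(X,Y)^2$ is the minimum of $\kappa\ell(VU')+\|\log D-\log\Lambda\|^2$ over eigen-decompositions $X=UDU'$ and $Y=V\Lambda V'$ with $U,V\in\mathrm{SO}(p)$. Commuting symmetric matrices have a common eigenbasis. Putting $R=VU'$ therefore gives

$$d_{\mathcal{SR}}(X,Y)^2=\min\{\kappa\ell(R)+\|RAR'-B\|^2:\ R\in\mathrm{SO}(p),\ [RAR',B]=0\}. \tag{2.1}$$

**Definition 2.1.** The *relaxed scaling–rotation distance* is given by

$$d_k(X,Y)^2=\min_{R\in\mathrm{SO}(p)}\ \kappa\ell(R)+\|RAR'-B\|^2. \tag{2.2}$$

### 2.2. A Riemannian framework for the relaxed distance

We use the matrix logarithm as a chart, and write $\mathrm{ad}_A=[A,\cdot\,]$. For a symmetric tangent vector $\xi$ at $A$, define

$$g_k(\xi,\xi)=\big\langle \xi,(1+\mathrm{ad}_A^2/\kappa)^{-1}\xi\big\rangle=\sum_{i,j}\frac{\xi_{ij}^2}{1+(a_i-a_j)^2/\kappa}. \tag{2.3}$$

The last expression uses an eigenbasis of $A$, with eigenvalues $a_i$.

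**Theorem 2.2.**

(i) *The metric $g_k$ is complete and real-analytic, has nonnegative sectional curvature, and has distance function $d_k$. It is invariant under inversion and under $X\mapsto sRXR'$ for $s>0$, $R\in\mathrm O(p)$.*

(ii) *The geodesic from $X$ with initial velocity $\xi$ is*

$$\chi(t)=e^{-t\Omega}\exp(A+tL)\,e^{t\Omega},\qquad L=(1+\mathrm{ad}_A^2/\kappa)^{-1}\xi,\quad \kappa\Omega=[A,L]. \tag{2.4}$$

(iii) *Let $R$ attain the minimum defining $d_k(Y,X)$, let $\Omega$ be a least-norm logarithm of $R$, and let $L=RBR'-A$. Then $\kappa\Omega=[A,L]$, and $\chi|_{[0,1]}$ is a minimal geodesic from $X$ to $Y$. Every minimal geodesic arises in this way.*

The scaling–rotation curves of [15] have the form $e^{-t\Omega}\exp(A+tL)e^{t\Omega}$ with $[A,L]=0$. The new geodesics keep a constant angular velocity and a constant scaling velocity, but allow these to be coupled through $[A,L]=\kappa\Omega$.

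**Proposition 2.3.** *Fix $X,Y$. The set of minimal scaling–rotation curves from $X$ to $Y$ is the same for all sufficiently small $k$. As $k\to0$, every sequence of minimal $g_k$-geodesics from $X$ to $Y$ has a subsequence converging uniformly to one of these curves, and $d_{\mathcal{SR}}^2-d_k^2=o(k)$.*

## 3. Means and minimal curves in $\mathrm{Sym}^+(p)$

Let $w_i\ge0$ with $\sum_iw_i=1$. A *mean* of $X_1,\dots,X_n$ is a minimizer $\bar X$ of $\sum_iw_id_k(X_i,\bar X)^2$. Equivalently, $\bar X=e^M$, where $(M,R_1,\dots,R_n)$ minimizes

$$J=\sum_iw_i\big(\kappa\ell(R_i)+\|R_iA_iR_i'-M\|^2\big). \tag{3.1}$$

For fixed rotations the unique best choice is $M=\sum_iw_iR_iA_iR_i'$. Means therefore exist, by compactness of $\mathrm{SO}(p)$.

### 3.1. Eigenvalues of means

**Theorem 3.1.**

(i) *Every mean satisfies (1.1), and $\det\bar X=\prod_i(\det X_i)^{w_i}$.*

(ii) *Let $\chi$ be a minimal $g_k$-geodesic, or a minimal scaling–rotation curve, from $X$ to $Y$. For all $j$ and $t\in[0,1]$,*

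$$\big|\log\lambda_j(\chi(t))-(1-t)\log\lambda_j(X)-t\log\lambda_j(Y)\big|\le\pi\sqrt{k\,t(1-t)} .$$

(iii) *If $X$ is random with $\mathbb E\|\log X\|^2<\infty$, every minimizer $\bar X$ of $\mathbb E\,d_k(X,\cdot)^2$ satisfies $|\log\lambda_j(\bar X)-\mathbb E\log\lambda_j(X)|\le\pi\sqrt k$ for all $j$.*

Aligning all the eigenvectors of two matrices can cost of order $kp$. To avoid dependence on $p$, we must correct one eigenvalue with a bounded number of reflections, without losing anything elsewhere. The next lemma does this.

**Lemma 3.2 (exchange lemma).** *Let $M,B$ be real symmetric matrices, and let $u$ be a unit vector with $Mu=\lambda_j(M)u$. There is a matrix $H$, either the identity or a reflection, such that*

$$\mathrm{tr}(M\,HBH)\ge\mathrm{tr}(MB)\qquad\text{and}\qquad u'HBHu\ge\lambda_j(B).$$

### 3.2. Uniqueness and stability

**Theorem 3.3.**

(i) *If $\|A_i-A_l\|_{\rm op}\le\sqrt k/50$ for all $i,l$, the mean is unique. On this set it depends continuously on the data and weights. The dependence is real-analytic in the interior, for positive weights.*

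(ii) *For fixed weights, the mean is unique for Lebesgue-almost all data.*

Part (i) imposes no bound on condition numbers and no lower bound on eigenvalue gaps. Part (ii) is an instance of a general phenomenon [1], and we include a short direct proof.

### 3.3. Optimality

An *interpolation rule* is an SPD-valued map $F(X,Y,t)$ with $F(X,Y,0)=X$ and $F(X,Y,1)=Y$. Its *error* is the supremum of the left side in Theorem 3.1(ii), with $F(X,Y,t)$ in place of $\chi(t)$. No invariance of $F$ is assumed.

**Proposition 3.4.** *Let $\mathcal O_\rho=\{\exp(\rho xx'):\|x\|=1\}$, where $\rho>0$. A rule that is continuous on $\mathcal O_\rho\times\mathcal O_\rho\times[0,1]$ has error at least $\rho/2$.*

The logarithms of the matrices in $\mathcal O_\rho$ have operator-norm diameter $\rho$. Now take $k=(\varepsilon/\pi)^2$. Theorems 3.1 and 3.3 give error at most $\varepsilon$ for all data, together with continuity up to diameter $\varepsilon/160$. By Proposition 3.4, no rule with error at most $\varepsilon$ is continuous beyond diameter $2\varepsilon$.

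The proposition has two further consequences. Every globally continuous rule, including those of [2, 8, 18], has infinite error. Also, no smooth Riemannian metric has error zero, since its minimal geodesics depend continuously on endpoints near $I$.

*Example.* Let $A=\mathrm{diag}(r,-r)$ and $B=-A$. Rotation by the angle $\theta$ gives the value $k\theta^2+8r^2\cos^2\theta$ in (2.2), and the midpoint has eigenvalues $e^{\pm r\sin\theta}$. If $8r^2\le k$, the minimizer is $\theta=0$ and the midpoint is $I$. If $8r^2>k$, there are two minimizers $\pm\theta$, and $\theta\to\pi/2$ as $r\to\infty$. Thus the constant $\pi$ in (1.1) cannot be lowered below $1/\sqrt8$, and the constant $1/50$ cannot be raised above $1/\sqrt2$. We have not determined the best constants.

## 4. Computation of the scaling–rotation distances

Problems (2.1) and (2.2) are nonconvex, but both can be approximated within absolute constants. We count real arithmetic operations, including comparison and rounding. Eigenvalue and singular value decompositions are treated as exact, at their usual cubic cost.

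Let $P_a$ and $Q_b$ be the projections onto the eigenspaces of $X$ and $Y$, and set

$$\gamma=\tfrac12\sum_{a,b}\|[P_a,Q_b]\|^2=p-\sum_{a,b}\mathrm{tr}(P_aQ_bP_aQ_b).$$

**Theorem 4.1.** *For all $X,Y\in\mathrm{Sym}^+(p)$,*

$$\max\{d_k,\tfrac12\sqrt{k\gamma}\}\le d_{\mathcal{SR}}\le\pi d_k+10.8\sqrt{k\gamma}.$$

*In $O(p^3)$ operations one can find a scaling–rotation curve from $X$ to $Y$ of length at most $25\,d_{\mathcal{SR}}(X,Y)$.*

Up to constants, then, $d_{\mathcal{SR}}$ is the Riemannian distance $d_k$ plus an explicit term that depends only on the eigenspaces.

**Theorem 4.2.** *In $O(p^3)$ operations one can find $R\in\mathrm{SO}(p)$ with $\big(\kappa\ell(R)+\|RAR'-B\|^2\big)^{1/2}\le640\,d_k(X,Y)$.*

Both algorithms move to a nearby commuting pair and then solve one linear assignment problem. The constants are worst-case bounds, and we have not tried to optimize them.

## 5. Relaxed scaling–rotation interpolation of SPD matrices

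### 5.1. Consequences for diffusion tensors

Let $\varepsilon=\pi\sqrt k$, and let $\Gamma$ be diagonal with entries $\prod_i\lambda_j(X_i)^{w_i}$. If the data share their eigenvalues, as when they differ only by misalignment, then $\Gamma$ has those same eigenvalues. Write $\mathrm{HA}=\log(\lambda_1/\lambda_p)$ for the Hilbert anisotropy of [6]. For $p=3$, write FA for the fractional anisotropy.

Every mean has $\det\bar X=\det\Gamma$, and

$$\Big|\mathrm{HA}(\bar X)-\sum_iw_i\mathrm{HA}(X_i)\Big|\le2\varepsilon,\qquad e^{-\varepsilon}\le\frac{\mathrm{tr}\,\bar X}{\mathrm{tr}\,\Gamma}\le e^{\varepsilon},\qquad|\mathrm{FA}(\bar X)-\mathrm{FA}(\Gamma)|\le\sqrt{3/2}\,\varepsilon .$$

The first two bounds are immediate from (1.1). For the third, FA is $\sqrt{3/2}$ times the sine of the angle between the eigenvalue vector and $(1,1,1)$. Multiplying the coordinates by $e^{s\eta_j}$, with $|\eta_j|\le\varepsilon$ and $0\le s\le1$, turns that vector at angular speed at most $\varepsilon$.

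Thus there is no swelling, and misalignment causes only $O(\varepsilon)$ fattening or shrinking. This covers trilinear interpolation and kernel smoothing with nonnegative weights.

The matrix $\Gamma$ can itself have a smaller trace than all the data, because it averages scalars geometrically. To avoid this, one may use $X_i$ in place of $A_i$ in (3.1). The same proof then gives an SPD mean whose trace is averaged exactly, and whose eigenvalues are within $\varepsilon$ of the arithmetic means of the ordered eigenvalues.

### 5.2. Comparison to other rotation–scaling schemes

By (2.3), rotating two eigenvectors at unit angular speed has squared cost $k\Delta^2/(\kappa+\Delta^2)$, where $\Delta$ is the gap between their log-eigenvalues. For large gaps this approaches the constant $k$ of [15]. For small gaps it approaches the log-Euclidean cost $2\Delta^2$, so the metric stays smooth at repeated eigenvalues. It belongs to the class of kernel metrics [13, 19].

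Collard et al. [6] also use a rotation weight that depends on anisotropy. Their Riemannian metric is defined for $3\times3$ matrices with distinct eigenvalues, and their mean is assigned the eigenvalues of $\Gamma$ by definition. By Proposition 3.4, such a rule cannot extend continuously to any neighborhood of the identity. Yamamoto et al. [21] penalize rotation and scaling separately, but retain a commutation constraint like the one in (2.1).

## Appendix A. Angles of orthogonal matrices

**Lemma A.1.** *Let $R\in\mathrm O(p)$.*

(i) *If $H$ is a reflection, then $\ell(HR)=\ell(RH)\le\ell(R)+\pi^2$.*

(ii) *We have $\|R-I\|^2\le\ell(R)\le\frac{\pi^2}4\|R-I\|^2$. If $\det R=-1$ and $K$ is a reflection, then $\ell(RK)\le\frac{\pi^2}2\|R-I\|^2$.*

(iii) *If $R=e^\Omega$ with $\Omega$ antisymmetric and $\|\Omega\|_{\rm op}\le1/16$, then for all $G\in\mathrm{SO}(p)$,*

$$\ell(GR)\ge\ell(R)+2\langle\Omega,G-I\rangle+0.99\,\|G-I\|^2 .$$

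*Proof.* The matrix $C(R)=(R+R')/2$ has eigenvalues $\cos\theta_j$.

(i) The matrices $HR$ and $RH$ are conjugate. If $n_R(\varphi)$ counts the eigenvalues of $C(R)$ below $\cos\varphi$, then $\ell(R)=\int_0^\pi2\varphi\,n_R(\varphi)\,d\varphi$. For $H=I-2hh'$ and $y=R'h$, we have $C(HR)-C(R)=-(hy'+yh')$. This matrix has at most one negative eigenvalue, so $n_{HR}\le n_R+1$ by the min–max principle.

(ii) The first claim follows from $2|\theta|/\pi\le|e^{\mathrm i\theta}-1|\le|\theta|$. If $\det R=-1$, then $-1$ is an eigenvalue of $R$, so $\|R-I\|^2\ge4$. Hence $\|RK-I\|^2\le\|R-I\|^2+4\le2\|R-I\|^2$.

(iii) We have $\ell(R)=\mathrm{tr}f(C(R))$ with $f=\arccos^2$. The derivative $\dot f(\cos\theta)=-2\theta/\sin\theta$ increases with $\cos\theta$, so $f$ is convex. Klein's inequality [4] states that $\mathrm{tr}f(\tilde C)\ge\mathrm{tr}f(C)+\langle\dot f(C),\tilde C-C\rangle$ for symmetric $C,\tilde C$, when $f$ is convex and differentiable at the eigenvalues of $C$. Therefore

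$$\ell(GR)-\ell(R)\ge\langle\dot f(C(R))R',\,G-I\rangle .$$

With $\Theta=(-\Omega^2)^{1/2}$, we have $\dot f(C(R))R'=2\Omega-2\Theta\cot\Theta$. Finally, $\Theta\cot\Theta\succeq0.99I$ and $2I-G-G'=(G-I)'(G-I)$. ∎

## Appendix B. Additional lemmas and proofs

### Proof of Theorem 2.2

Give $\mathrm{SO}(p)\times\mathrm{Sym}(p)$ the product metric in which a tangent vector $(\Omega R,L)$ at $(R,S)$ has squared length $\kappa\|\Omega\|^2+\|L\|^2$. This manifold is complete and nonnegatively curved. The action $G\cdot(R,S)=(GR,GSG')$ of $\mathrm{SO}(p)$ is free and isometric, with quotient map $(R,S)\mapsto R'SR$.

The quotient map is thus a Riemannian submersion for a complete analytic metric on $\mathrm{Sym}(p)$. By O'Neill's theory [17], this metric has nonnegative curvature, and its geodesics are the projections of horizontal geodesics.

Vertical vectors at $(R,S)$ have the form $(ZR,[Z,S])$ with $Z$ antisymmetric. Since $\langle L,[Z,S]\rangle=-\langle Z,[S,L]\rangle$, the vector $(\Omega R,L)$ is horizontal exactly when $\kappa\Omega=[S,L]$. At $(I,A)$ a horizontal vector projects to

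$$\xi=L+[A,\Omega]=(1+\mathrm{ad}_A^2/\kappa)L .$$

Its squared length is $\kappa\|\Omega\|^2+\|L\|^2=\langle L,\xi\rangle$. This proves that the quotient metric is (2.3), from which the invariances are evident. Projecting the geodesic $(e^{t\Omega},A+tL)$ gives (2.4).

The quotient distance from $A$ to $B$ is the distance from $(I,A)$ to the fiber $\{(R,RBR')\}$. This is $d_k(Y,X)$, which equals $d_k(X,Y)$. A shortest segment to that fiber meets it orthogonally, so $\kappa\Omega=[A+L,L]=[A,L]$. Conversely, the horizontal lift of a minimal geodesic is such a segment. ∎

### Proof of Proposition 2.3

Let $\phi(R)=\|RBR'-A\|^2$, with minimum $\phi_0$ on $\mathrm{SO}(p)$. Let $\ell_0$ be the least value of $\ell$ among the minimizers of $\phi$, and let $\mathcal R_0$ be the set of those attaining it.

At a minimizer of $\phi$, differentiation gives $[RBR',A]=0$. On the set where this commutator vanishes, $\phi$ takes finitely many values. Since $\ell$ is bounded, for small $k$ the minimizers defining $d_{\mathcal{SR}}(Y,X)$ are exactly $\mathcal R_0$, and $d_{\mathcal{SR}}^2=\phi_0+\kappa\ell_0$.

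If $R_k$ attains $d_k(Y,X)$, then $\phi(R_k)+\kappa\ell(R_k)\le\phi_0+\kappa\ell_0$. Hence $\ell(R_k)\le\ell_0$ and $\phi(R_k)\to\phi_0$. All limit points of $R_k$ therefore lie in $\mathcal R_0$, and $\ell(R_k)\to\ell_0$. Because $d_k^2\ge\phi_0+\kappa\ell(R_k)$, the claim about distances follows.

Along a subsequence, the least-norm logarithms of $R_k$ converge to a least-norm logarithm of a point of $\mathcal R_0$. Theorem 2.2(iii) then gives convergence of the curves. ∎

### Proof of Lemma 3.2

Adding multiples of $I$ to $M$ and $B$ changes neither assertion. We may thus assume $\lambda_j(M)=\lambda_j(B)=0$, so that $Mu=0$. If $u'Bu\ge0$, take $H=I$. From now on let $b=u'Bu<0$.

We first find $t\in[0,1]$ and a unit vector $v$ with

$$\big((1-t)M+tB\big)v=0,\qquad v'Mv\le0\le v'Bv. \tag{B.1}$$

For $\eta>0$, put $S(t)=(1-t)(M-\eta I)+t(B+\eta I)$ and $\Delta=S(1)-S(0)$. The function $\lambda_j(S(t))$ is negative at $0$ and positive at $1$. Let $t_*$ be its last zero in $(0,1)$.

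For $t>t_*$, the positive spectral subspace of $S(t)$ has dimension at least $j$. The nonpositive spectral subspace of $S(t_*)$ has dimension at least $p-j+1$. The two share a unit vector $v_t$, and $v_t'\Delta v_t>0$.

Let $v$ be a limit point of $v_t$ as $t\downarrow t_*$. It lies in the nonpositive spectral subspace of $S(t_*)$ and satisfies $v'S(t_*)v\ge0$. Hence $S(t_*)v=0$. Since $v'\Delta v\ge0$, we get $v'S(0)v\le0\le v'S(1)v$. Letting $\eta\to0$ along a subsequence proves (B.1).

Replace $v$ by $-v$, if necessary, so that $(Mv)'(Bu)\ge0$. We have $v\ne u$ because $v'Bv\ge0>b$. Set

$$N=\|u-v\|^2,\qquad h=(u-v)/\sqrt N,\qquad H=I-2hh'.$$

Then $Hu=v$, so $u'HBHu=v'Bv\ge0$, which is the second assertion.

If $t=0$, then $Mh=0$. In this case $H$ commutes with $M$, and the trace is unchanged.

If $t>0$, then $Bv=-\sigma Mv$ with $\sigma=(1-t)/t\ge0$. In particular $u'Bv=0$. Writing $m=v'Mv\le0$, we find

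$$h'Mh=\frac mN,\qquad h'Bh=\frac{b-\sigma m}N,\qquad h'MBh=-\frac{(Mv)'(Bu)+\sigma\|Mv\|^2}N .$$

Consequently

$$\begin{aligned}\mathrm{tr}(MHBH)-\mathrm{tr}(MB)&=4\big[(h'Mh)(h'Bh)-h'MBh\big]\\&=\frac4{N^2}\Big[mb+\sigma\big(N\|Mv\|^2-m^2\big)+N(Mv)'(Bu)\Big].\end{aligned}$$

The first and third terms are nonnegative. So is the second, by the Cauchy–Schwarz inequality applied to $m=(v-u)'Mv$. ∎

### Proof of Theorem 3.1

(i) Let $(M,R_i)$ minimize $J$, and put $B_i=R_iA_iR_i'$. Then $M=\sum_iw_iB_i$, and taking traces gives the determinant. Whenever $M$ is chosen as this average,

$$J=\sum_iw_i\big(\kappa\ell(R_i)+\|A_i\|^2\big)-\|M\|^2. \tag{B.2}$$

Fix $j$ and a unit eigenvector $u$ of $M$ for $\lambda_j(M)$. Let $H_i$ be given by Lemma 3.2 for $(M,B_i,u)$. If $H_i=I$, put $K_i=I$. Otherwise let $K_i$ be the reflection along an eigenvector of $A_i$. Then $\tilde R_i=H_iR_iK_i$ lies in $\mathrm{SO}(p)$, and $\tilde R_iA_i\tilde R_i'=H_iB_iH_i$. Lemma A.1(i) gives

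$$\kappa\ell(\tilde R_i)\le\kappa\ell(R_i)+k\pi^2 .$$

Let $\tilde M=\sum_iw_iH_iB_iH_i$. By (B.2) and minimality, $\|\tilde M\|^2-\|M\|^2\le k\pi^2$.

Suppose that $\delta=\sum_iw_i\lambda_j(A_i)-\lambda_j(M)$ is positive. Lemma 3.2 gives $\langle M,\tilde M-M\rangle\ge0$ and $u'(\tilde M-M)u\ge\delta$. Therefore

$$\|\tilde M\|^2-\|M\|^2=2\langle M,\tilde M-M\rangle+\|\tilde M-M\|^2\ge\delta^2. \tag{B.3}$$

Thus $\delta\le\pi\sqrt k$. Applying this to the inverses of the data, with index $p+1-j$, gives the opposite bound.

(ii) Let $R$ be the minimizing rotation. Put $B_0=A$, $B_1=RBR'$ and $M=(1-t)B_0+tB_1$. Then $\chi(t)$ is conjugate to $e^M$, and

$$t(1-t)\|B_0-B_1\|^2=(1-t)\|B_0\|^2+t\|B_1\|^2-\|M\|^2 .$$

Choose $H_0,H_1$ and define $\delta$ as in (i), with weights $1-t$ and $t$. If $\delta>0$, then by (B.3), replacing $B_i$ with $H_iB_iH_i$ lowers the left side by at least $\delta^2$.

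The new value of $\|B_0-B_1\|$ is $\|\tilde RB\tilde R'-A\|$, where $\tilde R=H_0H_1RK$. Here $K$ is a reflection commuting with $B$ if exactly one $H_i$ is a reflection, and $K=I$ otherwise. At most two reflections occur, so $\kappa\ell$ rises by at most $k\pi^2$. Minimality gives $\delta^2\le t(1-t)k\pi^2$, and inversion gives the opposite bound.

For a minimal scaling–rotation curve, $B_0$ and $B_1$ commute. Take $u$ in a joint eigenbasis. By counting, this basis contains a vector $v$ with $v'Mv\le\lambda_j(M)$ and $v'B_iv\ge\lambda_j(B_i)$. If $u'B_iu<\lambda_j(B_i)$, let $H_i$ exchange $u$ and $v$. Otherwise let $H_i=I$. These matrices satisfy the conclusions of Lemma 3.2 and preserve commutation. Thus $\tilde R$ is admissible in (2.1), and the same argument applies.

(iii) Let $\mu$ be the law of $X$. For $0<\eta<1$, the measure $\mu_\eta=(1-\eta)\mu+\eta\delta_{\bar X}$ has $\bar X$ as its only mean. Approximate $\mu_\eta$ by finitely supported measures in the log-Euclidean 2-Wasserstein distance.

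Since $d_k(X,Y)\le\|A-B\|$, the square roots of the objective functions converge uniformly. The logarithms of the approximating means are bounded, because $\|M\|\le\sum_iw_i\|A_i\|$. These means therefore converge to $\bar X$. As $\lambda_j$ is Lipschitz, (1.1) passes to the limit. Now let $\eta\to0$. ∎

### Proof of Theorem 3.3

Discard data of weight zero. For a minimizer $(M,R_i)$ of $J$, put

$$L_i=R_iA_iR_i'-M,\qquad\Omega_i=[M,L_i]/\kappa,\qquad\xi_i=L_i+[M,\Omega_i],\qquad x=\max_i\|\xi_i\|_{\rm op}/\sqrt\kappa .$$

By Theorem 2.2(iii), $R_i=e^{\Omega_i}$. The weighted averages of $L_i$, $\Omega_i$ and $\xi_i$ all vanish. In an eigenbasis of $M$ one checks that

$$L_i=\frac{\sqrt\kappa}2\int_{\mathbb R}e^{-\sqrt\kappa|s|}e^{\mathrm isM}\xi_ie^{-\mathrm isM}ds,\qquad\Omega_i=\frac1{2\mathrm i}\int_{\mathbb R}\mathrm{sgn}(s)\,e^{-\sqrt\kappa|s|}e^{\mathrm isM}\xi_ie^{-\mathrm isM}ds .$$

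Hence

$$\|L_i\|_{\rm op}\le\sqrt\kappa\,x,\qquad\|\Omega_i\|_{\rm op}\le x,\qquad\|[M,\Omega_i]\|_{\rm op}\le2\sqrt\kappa\,x. \tag{B.4}$$

*Step 1: a minimizer with $x\le1/16$ is the only minimizer.* Let $(\tilde M,G_iR_i)$ be any competitor, with value $\tilde J$. Set

$$Z_i=G_i-I,\quad N_i=G_i'\tilde MG_i-M,\quad z^2=\sum_iw_i\|Z_i\|^2,\quad\nu^2=\sum_iw_i\|N_i\|^2 .$$

The competitor's $i$th residual has norm $\|L_i-N_i\|$. Lemma A.1(iii) therefore gives

$$\tilde J-J\ge0.99\,\kappa z^2+\nu^2+2\sum_iw_i\big(\kappa\langle\Omega_i,Z_i\rangle-\langle N_i,L_i\rangle\big). \tag{B.5}$$

For indices $i,l$, let $G=G_l'G_i$ and $Z=G-I$. Then $GN_i=N_lG+[M,G]$. Expanding $\langle N_i,L_i\rangle=\langle GN_i,GL_i\rangle$ yields

$$\langle N_i,L_i\rangle=\langle N_l,L_i\rangle+\kappa\langle G,\Omega_i\rangle+\langle N_lZ,L_i\rangle+\langle GN_i,ZL_i\rangle .$$

Average this identity with weights $w_iw_l$, and consider the terms on the right.

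- The first term averages to zero.
- Put $\bar Z=\sum_lw_lZ_l$. Since $\sum_iw_i\Omega_i=0$ and $\mathrm{tr}\,\Omega_i=0$, the second averages to $\kappa\sum_iw_i\langle Z_i+\bar Z'Z_i,\Omega_i\rangle$. By (B.4), this is at most $\kappa\sum_iw_i\langle Z_i,\Omega_i\rangle+\kappa xz^2$.
- We have $\|Z\|=\|Z_i-Z_l\|$, whose mean square is at most $2z^2$. By (B.4), the last two terms contribute at most $2\sqrt{2\kappa}\,xz\nu$.

Substituting in (B.5) gives

$$\tilde J-J\ge\big(0.99-\tfrac18\big)\kappa z^2+\nu^2-\tfrac{\sqrt2}4\sqrt\kappa\,z\nu\ge\tfrac12(\kappa z^2+\nu^2). \tag{B.6}$$

This is positive unless all $G_i=I$ and $\tilde M=M$.

*Step 2: under the hypothesis of (i), $x\ne1/16$.* Write $A_i=e^{-\Omega_i}(M+L_i)e^{\Omega_i}=M+\xi_i+E_i$. Then

$$E_i=\big(e^{-\Omega_i}L_ie^{\Omega_i}-L_i\big)+\int_0^1\big(e^{-s\Omega_i}[M,\Omega_i]e^{s\Omega_i}-[M,\Omega_i]\big)ds .$$

For any matrix $S$, we have $\|e^{-s\Omega}Se^{s\Omega}-S\|_{\rm op}\le2s\|\Omega\|_{\rm op}\|S\|_{\rm op}$. So (B.4) gives $\|E_i\|_{\rm op}\le4\sqrt\kappa\,x^2$. With bars denoting weighted averages, $\xi_i=(A_i-\bar A)-(E_i-\bar E)$. Hence

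$$x\le\sqrt2/50+8x^2 .$$

Since $\sqrt2/50<1/32$, this excludes $x=1/16$.

*Step 3: continuation.* Consider the data $\bar A+s(A_i-\bar A)$ for $0\le s\le1$. Let $\mathcal S$ be the set of $s$ for which some minimizer has $x\le1/16$. Then $0\in\mathcal S$.

Minimizers stay in a compact set, and limits of minimizers are minimizers, so $\mathcal S$ is closed. At a point of $\mathcal S$, Steps 1 and 2 show that the minimizer is unique and has $x<1/16$. Minimizers for nearby $s$ are close to it, so $\mathcal S$ is open. Thus $1\in\mathcal S$, and the mean is unique.

The same compactness argument gives continuity in the data and weights. For positive weights, $J$ is analytic near the minimizer. Its Hessian there is positive definite, by (B.6) and the bound $\|\tilde M-M\|\le\|N_i\|+2\|M\|_{\rm op}\|Z_i\|$. The analytic implicit function theorem completes (i).

For (ii), the minimum of $J$ is a locally Lipschitz function of the $A_i$, hence differentiable almost everywhere. At a point of differentiability, every minimizer must give its gradient, whose $i$th component is $2w_i(A_i-R_i'MR_i)$. Thus $R_i'MR_i$ is the same for all minimizers. So is

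$$\Omega_i=R_i'\Omega_iR_i=[R_i'MR_i,A_i]/\kappa .$$

This determines $R_i=e^{\Omega_i}$, and hence $M$. ∎

### Proof of Proposition 3.4

The argument is the usual obstruction to continuous motion planning (cf. [9]). Suppose that the error is less than $\rho/2$, and fix $Y\in\mathcal O_\rho$. For all $X\in\mathcal O_\rho$ and all $t$, the matrix $F=F(X,Y,t)$ satisfies

$$\log\lambda_1(F)>\rho/2>\log\lambda_2(F).$$

Its top eigenvalue is simple, so its top eigenline depends continuously on $(X,t)$. The top eigenline identifies $\mathcal O_\rho$ with $\mathbb{RP}^{p-1}$. We obtain a homotopy from the identity map of $\mathbb{RP}^{p-1}$ to a constant map. This is impossible, because $\mathbb{RP}^{p-1}$ is not simply connected. ∎

### Proof of Theorem 4.1

For $R\in\mathrm O(p)$, define

$$e(R;A,B)=\big(\kappa\|R-I\|^2+\|RAR'-B\|^2\big)^{1/2},\qquad\hat d(A,B)=\min_{R\in \mathrm O(p)}e(R;A,B).$$

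We have $e(R;A,B)=e(R';B,A)$. Minkowski's inequality gives $e(R_2R_1;A,C)\le e(R_1;A,B)+e(R_2;B,C)$.

By Lemma A.1(ii), $\hat d\le d_k$. Conversely, if $\det R=-1$, multiply $R$ on the right by a reflection commuting with $A$. In this way every $R\in\mathrm O(p)$ yields $\tilde R\in\mathrm{SO}(p)$ with

$$\tilde RA\tilde R'=RAR',\qquad\big(\kappa\ell(\tilde R)+\|\tilde RA\tilde R'-B\|^2\big)^{1/2}\le\tfrac\pi{\sqrt2}\,e(R;A,B). \tag{B.7}$$

We use two lemmas. The first follows the Birkhoff argument for the Hoffman–Wielandt inequality [3].

**Lemma B.1.** *Let $\tilde A,\tilde B$ be commuting symmetric matrices, let $R_0\in\mathrm O(p)$, and put $s=e(I;A,\tilde A)+e(R_0;\tilde B,B)$. One assignment problem yields a matrix $P$, permuting a joint eigenbasis of $\tilde A$ and $\tilde B$, such that*

$$e(R_0P;A,B)\le\sqrt2\,\hat d(A,B)+(1+\sqrt2)s .$$

*Proof.* Work in a joint eigenbasis, with eigenvalues $a_l$ and $b_m$. Put $c_{ml}=(a_l-b_m)^2+\kappa\mathbf 1_{l\ne m}$. For every orthogonal $R$,

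$$e(R;\tilde A,\tilde B)^2\ge\sum_{l,m}c_{ml}R_{ml}^2 .$$

The matrix $(R_{ml}^2)$ is doubly stochastic. By Birkhoff's theorem, the cheapest permutation $P$ therefore has $c$-cost at most $\hat d(\tilde A,\tilde B)^2$. Its value $e(P;\tilde A,\tilde B)^2$ is at most twice this cost. Two applications of the triangle inequality finish the proof. ∎

The second lemma is a constructive version, in terms of eigenbases, of de la Salle's theorem on almost commuting families of projections [7]. The selection of the largest values $c_m$ below follows his idea.

**Lemma B.2.** *All orthonormal eigenbases $U$ of $A$ and $V$ of $B$ satisfy $\gamma\le2\|U-V\|^2$. Eigenbases with $\|U-V\|^2\le8\gamma$ can be found in $O(p^3)$ operations.*

*Proof.* Let $u_l$ and $v_l$ be the columns of $U$ and $V$. Retaining only suitable diagonal entries gives

$$p-\gamma=\sum_{a,b}\|Q_bP_aQ_b\|^2\ge\sum_l(u_l'v_l)^4\ge p-2\|U-V\|^2,$$

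since $c^4\ge1-4(1-c)$. This proves the first claim.

For the second we use the following fact. Suppose $W$ has $m$ orthonormal columns and $P$ is an orthogonal projection of rank at least $m$. Then a polar factor $Z$ of $PW$, chosen with orthonormal columns in the range of $P$, satisfies

$$\|W-Z\|^2=2\sum_i(1-s_i)\le2\sum_i(1-s_i^2)=2\|(I-P)W\|^2. \tag{B.8}$$

Here the $s_i\in[0,1]$ are the singular values of $PW$.

Fix $a$ and let $n_a=\mathrm{rank}\,P_a$. Diagonalize $Q_bP_aQ_b$ on the range of each $Q_b$. This gives an orthonormal eigenbasis $(y_m)$ of $B$ and numbers $c_m=y_m'P_ay_m\in[0,1]$, with $\sum_mc_m=n_a$. Put $\gamma_a=n_a-\sum_mc_m^2$, so that $\sum_a\gamma_a=\gamma$.

Regard the $c_m$ as weights in $[0,1]$ of total $n_a$. It follows that the $n_a$ largest of them have sum at least $\sum_mc_m^2=n_a-\gamma_a$. Apply (B.8) to the corresponding vectors $y_m$ and to $P_a$. We obtain an orthonormal basis of the range of $P_a$ at total squared distance at most $2\gamma_a$ from those vectors.

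Doing this for every $a$ produces $U$. Label each column $u_l$ by the eigenspace $b(l)$ of $B$ that contains its partner $y_m$. The numbers $t_l=\|(I-Q_{b(l)})u_l\|^2$ then satisfy $\sum_lt_l\le2\gamma$.

For each $b$, we have $\sum_{b(l)=b}(1-t_l)\le\mathrm{rank}\,Q_b$. So label $b$ is used at most $\mathrm{rank}\,Q_b+\sum_{b(l)=b}t_l$ times. Set aside the excess indices, of which there are at most $2\gamma$ in all.

Apply (B.8) to the remaining vectors of each label. This gives orthonormal eigenvectors $v_l$ of $B$ with $\sum\|u_l-v_l\|^2\le4\gamma$. Complete them to an eigenbasis $V$, choosing signs so that $\|u_l-v_l\|^2\le2$ at the indices set aside. The total is at most $8\gamma$.

The $c_m$ that are needed come from singular value decompositions of the blocks of the overlap matrix between two initial eigenbases. These decompositions and the polar factors cost $O(p^3)$ in total. ∎

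We now prove the theorem. Clearly $d_k\le d_{\mathcal{SR}}$. For a minimal pair of eigen-decompositions, Lemmas A.1(ii) and B.2 give

$$d_{\mathcal{SR}}^2\ge\kappa\|U-V\|^2\ge k\gamma/4 .$$

Next take the eigenbases constructed in Lemma B.2. Apply Lemma B.1 with $\tilde A=A$, $R_0=VU'$, $\tilde B=R_0'BR_0$ and the joint eigenbasis $U$. Then $s=\sqrt\kappa\|U-V\|\le2\sqrt{k\gamma}$. For $R=R_0P$, the matrix $RAR'$ commutes with $B$.

By (B.7), we obtain a rotation admissible in (2.1), and thus a scaling–rotation curve. Its length is at most

$$\pi d_k+\sqrt2\,\pi(1+\sqrt2)\sqrt{k\gamma}\le\pi d_k+10.8\sqrt{k\gamma}\le25\,d_{\mathcal{SR}} .$$

The Hungarian method solves the assignment problem in $O(p^3)$ operations. ∎

### Proof of Theorem 4.2

Rescale $A$ and $B$ so that $\kappa=1$. Let $(a_l,u_l)$ and $(b_m,v_m)$ be their orthonormal eigenpairs, and put

$$\delta^2=\sum_{l,m}(v_m'u_l)^2\min\{(a_l-b_m)^2,1\}.$$

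Comparing entries in these bases shows that $\delta\le\|R-I\|+\|RA-BR\|$ for every $R$. Hence $\delta\le\sqrt2\,\hat d(A,B)$. We construct a commuting pair with $s\le83\delta$ in Lemma B.1.

*Truncation.* For $r\in\mathbb Z$, let $P_r$ be the spectral projection of $A$ for $[r,r+1)$. Let $\bar Q_r$ be that of $B$ for $[r-1,r+2)$, and set $T=\sum_r\bar Q_rP_r$.

In the two eigenbases, $T$ arises from $I$ by deleting entries. Deleted entries have $|a_l-b_m|>1$, and retained entries have $|a_l-b_m|<2$. Therefore

$$\|T-I\|\le\delta,\qquad\|TA-BT\|\le2\delta .$$

Splitting each $\bar Q_r$ into three unit intervals writes $T$ as a sum of three contractions, so $\|T\|_{\rm op}\le3$.

*Removing a small subspace.* Let $S$ be the span, over all $r$, of the eigenvectors of $P_r(I-\bar Q_r)P_r$ with eigenvalue above $1/100$. Let $\Pi$ project onto $S$, and put $\Pi^\perp=I-\Pi$. Taking traces gives

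$$\dim S\le100\|T-I\|^2\le100\delta^2 .$$

The projection $\Pi$ commutes with $\sum_r(r+\frac12)P_r$, which is within $1/2$ of $A$ in operator norm. Hence $\|\Pi A\Pi^\perp\|\le5\delta$.

For $x\perp S$, put $x_r=P_rx$ and $y_r=\bar Q_rx_r$. Then $\|x_r-y_r\|\le\|x_r\|/10$ and $\|y_r\|^2\ge0.99\|x_r\|^2$. For $r\ne q$ we have $|y_r'y_q|\le0.2\|x_r\|\|x_q\|$, and this inner product vanishes when $|r-q|>2$. It follows that

$$\|Tx\|^2\ge(0.99-0.8)\|x\|^2\ge\|x\|^2/9 .$$

*Polar decomposition.* Let $T_1=T\Pi^\perp$ and $\tilde A=\Pi A\Pi+\Pi^\perp A\Pi^\perp$. Then

$$\|T_1\tilde A-BT_1\|=\|(TA-BT)\Pi^\perp-T\Pi A\Pi^\perp\|\le17\delta .$$

Let $W$ be the partial isometry in the polar decomposition of $T_1$. It is the isometry on $S^\perp$ nearest to $T_1$, so $\|W-\Pi^\perp\|\le2\|T_1-\Pi^\perp\|\le2\delta$.

The symmetric matrix $\mathbf T=\left(\begin{smallmatrix}0&T_1'\\T_1&0\end{smallmatrix}\right)$ has no eigenvalue with modulus in $(0,1/3)$. The sign function, with $\mathrm{sgn}\,0=0$, is therefore 3-Lipschitz on its spectrum. Comparing entries in an eigenbasis of $\mathbf T$ gives

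$$\|[\mathrm{sgn}\,\mathbf T,\tilde A\oplus B]\|\le3\|[\mathbf T,\tilde A\oplus B]\| .$$

Since $\mathrm{sgn}\,\mathbf T=\left(\begin{smallmatrix}0&W'\\W&0\end{smallmatrix}\right)$, we conclude that $\|W\tilde A-BW\|\le51\delta$.

*The commuting pair.* Extend $W$ to $R_0\in\mathrm O(p)$ as follows. Map an eigenbasis of the compression of $A$ to $S$ onto an eigenbasis of the compression of $B$ to $(\mathrm{range}\,W)^\perp$. Then

$$\|R_0-I\|\le2\delta+2\sqrt{\dim S}\le22\delta .$$

Put $B_1=R_0'BR_0$ and $\tilde B=\Pi B_1\Pi+\Pi^\perp A\Pi^\perp$. By construction, $\tilde B$ commutes with $\tilde A$. The symmetric matrix $B_1-\tilde B$ has zero compression to $S$, and

$$\|(B_1-\tilde B)\Pi^\perp\|=\|BW-W\tilde A\|\le51\delta .$$

Thus $\|B_1-\tilde B\|\le51\sqrt2\,\delta$. Also $\|A-\tilde A\|\le5\sqrt2\,\delta$. Hence

$$s\le\big(5\sqrt2+\sqrt{22^2+2\cdot51^2}\big)\delta\le83\delta .$$

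Lemma B.1 and (B.7) now give a rotation of cost at most $\pi\big(1+83(1+\sqrt2)\big)d_k\le640\,d_k$. At most $p$ of the projections $P_r$ are nonzero, and their ranks sum to $p$. Working in the eigenbases, the whole construction takes $O(p^3)$ operations. ∎

## References

1. M. Arnaudon and L. Miclo, Means in complete manifolds: uniqueness and approximation, *ESAIM Probab. Stat.* 18 (2014).
2. V. Arsigny, P. Fillard, X. Pennec and N. Ayache, Geometric means in a novel vector space structure on symmetric positive-definite matrices, *SIAM J. Matrix Anal. Appl.* 29 (2007).
3. R. Bhatia, *Matrix Analysis*, Springer, 1997.
4. E. Carlen, Trace inequalities and quantum entropy: an introductory course, *Contemp. Math.* 529 (2010).
5. J. Cheeger, Some examples of manifolds of nonnegative curvature, *J. Differential Geom.* 8 (1973).
6. A. Collard, S. Bonnabel, C. Phillips and R. Sepulchre, An anisotropy preserving metric for DTI processing, arXiv:1210.2826.
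7. M. de la Salle, Orthogonalization of positive operator valued measures, arXiv:2103.14126.
8. I. L. Dryden, A. Koloydenko and D. Zhou, Non-Euclidean statistics for covariance matrices, with applications to diffusion tensor imaging, *Ann. Appl. Stat.* 3 (2009).
9. M. Farber, Topological complexity of motion planning, *Discrete Comput. Geom.* 29 (2003).
10. A. Feragen and A. Fuster, Geometries and interpolations for symmetric positive definite matrices, in *Modeling, Analysis, and Visualization of Anisotropy*, Springer, 2017.
11. D. Groisser, S. Jung and A. Schwartzman, Geometric foundations for scaling-rotation statistics on symmetric positive definite matrices: minimal smooth scaling-rotation curves in low dimensions, *Electron. J. Stat.* 11 (2017), 1092–1159.
12. D. Groisser, S. Jung and A. Schwartzman, Uniqueness questions in a scaling-rotation geometry on the space of symmetric positive-definite matrices, arXiv:1702.03237.
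13. F. Hiai and D. Petz, Riemannian metrics on positive definite matrices related to means, *Linear Algebra Appl.* 430 (2009).
14. S. Jung, B. Rooks, D. Groisser and A. Schwartzman, Averaging symmetric positive-definite matrices on the space of eigen-decompositions, arXiv:2306.12025.
15. S. Jung, A. Schwartzman and D. Groisser, Scaling-rotation distance and interpolation of symmetric positive-definite matrices, *SIAM J. Matrix Anal. Appl.* 36 (2015), 1180–1201.
16. L. Ning, Regularization of covariance matrices on Riemannian manifolds using linear systems, arXiv:1805.11699.
17. B. O'Neill, The fundamental equations of a submersion, *Michigan Math. J.* 13 (1966); Submersions and geodesics, *Duke Math. J.* 34 (1967).
18. X. Pennec, P. Fillard and N. Ayache, A Riemannian framework for tensor computing, *Int. J. Comput. Vis.* 66 (2006).
19. Y. Thanwerdas and X. Pennec, O(n)-invariant Riemannian metrics on SPD matrices, arXiv:2109.05768.
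20. A. Trouvé and L. Younes, Metamorphoses through Lie group action, *Found. Comput. Math.* 5 (2005).
21. K. Yamamoto, Y. Chen, L. Ning, T. T. Georgiou and A. Tannenbaum, Regularization and interpolation of positive matrices, arXiv:1611.07945.
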